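\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title{Smooth Transonic Spiral Flows without Symmetry to the Steady Euler--Poisson and Euler Systems in a Concentric Cylinder}
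\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cylindrically symmetric smooth transonic flows that spiral outward through a concentric cylinder, under general three-dimensional perturbations with vorticity and variable entropy. For the Euler system we prove that every such flow is structurally stable. For the Euler--Poisson system with the electrostatic potential given on both cylinders, stability holds for all outer radii outside a discrete set. It holds for every outer radius once an arbitrarily small oblique derivative term is added to the entrance condition for the potential. The size of the Mach number, the adiabatic exponent and the strength of the coupling are unrestricted. At the entrance one may prescribe the radial velocity, the pressure or the flow angle. If the mass flux or the tangential velocity is prescribed instead, as in the subsonic and axisymmetric theories, we show that the stability theorem is false for every one of these flows.
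\end{abstract}

\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35M12, 35Q31, 76H05, 76N10.\\
Key words: Euler--Poisson system, smooth transonic flows, structural stability, vorticity, mixed type, whispering gallery modes.
\end{minipage}
\end{center}

\section{Introduction and main results}

We consider the steady Euler--Poisson system
\begin{equation}\label{EP}
\dv(\rho\bu)=0,\qquad \rho\bu\cdot\nabla\bu+\nabla P=\rho\nabla\Phi,\qquad \bu\cdot\nabla A=0,\qquad \Delta\Phi=\rho-b
\end{equation}
between two coaxial cylinders. Here $\rho$ is the density, $\bu$ the velocity, $P=A\rho^\gamma$ the pressure with $\gamma>1$, $\Phi$ the electrostatic potential and $b$ the ion density. The sound speed $c$ and the generalized Bernoulli function $K$ are given by
\[
c^2=\gamma A\rho^{\gamma-1},\qquad K=\frac12|\bu|^2+\frac{c^2}{\gamma-1}-\Phi .
\]
The Euler system is treated at the same time. In the \emph{Euler case}, $\Phi$ and its perturbations are identically zero, and the Poisson equation and the boundary conditions for $\Phi$ are deleted throughout.

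Weng, Yang and Zhang \cite{WYZ} constructed cylindrically symmetric solutions of \eqref{EP} which enter through the inner cylinder with nonzero angular velocity. They proved that the subsonic ones are stable under three-dimensional perturbations, using a cancellation found for flat nozzles by Bae, Duan and Xie \cite{BDX}. For the transonic ones they proved stability under axisymmetric perturbations, for which the linearized potential equation is still elliptic, and they left perturbations depending on the angle open. Wang and Zhang \cite{WZ} treated supersonic spiral solutions of \eqref{EP} under planar and under axisymmetric perturbations.

For the Euler system, Weng, Xin and Yuan \cite{WXY} proved the stability of inward transonic spiral flows under axisymmetric perturbations, and under planar perturbations when the Mach number $M$ on the inner cylinder satisfies $(3-\gamma)M^2<4$. Their planar argument for rotational flows recovers a lost derivative near the subsonic entrance, and they note that it does not apply to outward flows. Three-dimensional irrotational and Beltrami transonic flows driven by an external force were found by Weng and Xin \cite{WX24}. The closest result to ours is the recent theorem of Weng and Yang \cite{WY}: inward transonic spiral Euler flows are stable in $H^4$ under general three-dimensional perturbations. Their energy form is not positive for outward flows, and that case is left open in \cite[Remark 1.3]{WY}.

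To formulate the problem, let $(r,\theta,x_3)$ be cylindrical coordinates and write $\bu=U_1\be_r+U_2\be_\theta+U_3\be_3$. Components of other vector fields are numbered in the same way. We work in
\[
\Omega=(r_0,r_1)\times\T,\qquad \T=(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/L\mathbb Z),\qquad \Gamma^j=\{r=r_j\},
\]
where $r_0>0$ and the axial period $L>0$ is arbitrary. The cylinder with walls $x_3=\pm1$ used in \cite{WYZ} is reduced to the case $L=4$ in Remark \ref{walls}.

The background flow has $b=b_0$, $\bar A=A_0$, $\bar U_3=0$, $\bar\Phi'=\bar E(r)$ and
\begin{equation}\label{bg}
\bar U_1=\frac{r_0\rho_0U_{10}}{r\bar\rho},\quad \bar U_2=\frac{r_0U_{20}}{r},\quad
\bar\rho'=\bar\rho\,\frac{|\bar\bu|^2+r\bar E}{r(\bar c^2-\bar U_1^2)},\quad (r\bar E)'=r(\bar\rho-b_0),
\end{equation}
with $\bar\rho(r_0)=\rho_0$ and $\bar E(r_0)=E_0$. In the Euler case the last equation is replaced by $\bar E\equiv0$. This flow is irrotational and $\bar K$ is constant. We put $\bar M_i=\bar U_i/\bar c$ and assume throughout that
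\begin{equation}\label{ass}
\rho_0>b_0>0,\quad E_0\ge0,\quad U_{10}>0,\quad U_{10}^2<\gamma A_0\rho_0^{\gamma-1}<U_{10}^2+U_{20}^2 .
\end{equation}
This includes all the transonic flows of \cite{WYZ}. The next proposition is essentially contained in that paper.

\begin{proposition}\label{background}
Let $[r_0,r_*)$, $r_*\le\infty$, be the maximal interval of existence for \eqref{bg}. The solution is real analytic, and $\bar c'>0$, $(\bar U_1^2)'<0$, $(\bar U_2^2)'<0$, $\bar M_1^2<1$. There is a unique $r_c\in(r_0,r_*)$ at which $|\bar\bu|=\bar c$.
\end{proposition}

\begin{proof}
As long as $\bar\rho>b_0$ and $\bar c^2>\bar U_1^2$, we have $\bar E\ge0$ and hence $\bar\rho'>0$. This gives the stated signs, which in turn preserve the two inequalities. If $r_*=\infty$, then $|\bar\bu|\le C/r\to0$. If $r_*<\infty$, then $\bar\rho\to\infty$, since otherwise $\bar E$ is bounded too and the solution continues. In both cases $|\bar\bu|/\bar c$ decreases strictly to $0$.
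\end{proof}

From now on $r_1\in(r_c,r_*)$. The flow is supersonic at the entrance $\Gamma^0$ and subsonic at the exit $\Gamma^1$. Our results are Theorems \ref{main}, \ref{cases} and \ref{fail}. As a model case, prescribe $K$, $A$, the normal vorticity and one of $U_1$, $P$, $U_2/U_1$ at the entrance, and either $\rho U_1$ or $U_2/U_1$ at the exit. Then the following holds in $H^s$ for each integer $s\ge3$, with no symmetry of the data.
\begin{itemize}
\item Every outward transonic spiral Euler flow is structurally stable. This is the case left open in \cite{WXY,WY}.
\item The Euler--Poisson flow is structurally stable, with $\Phi$ given on both cylinders, for all $r_1$ outside a discrete set. It is stable for \emph{every} $r_1$ if $\Phi-\ell(\p_r\Phi+\tau r^{-1}\p_\theta\Phi)$ is given at the entrance in place of $\Phi$, for suitable $\tau$ and any small $\ell>0$.
\item The entrance conditions of \cite{WYZ,WY} cannot be kept. With $\rho U_1$ or $(U_2,U_3)$ given on $\Gamma^0$, the stability theorem fails for every background flow, whatever is imposed at the exit.
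\end{itemize}
We do not know whether the discrete set in the second statement is always empty.

The stability proof has three ingredients. A multiplier with a zeroth order term controls the mixed type operator up to a compact error, at any Mach number. The conservation law that comes from rotation invariance then determines the kernel of the coupled linear system. Finally, the vortical part of the velocity has one extra derivative along streamlines, and only this derivative of it enters the continuity equation.

Section \ref{s2} recalls the deformation-curl-Poisson decomposition and constructs the vortical part. Section \ref{s3} states and proves the stability theorems. Section \ref{s4} treats the entrance conditions for which stability fails.

\section{The deformation-curl-Poisson decomposition and the vortical part}\label{s2}

We write $\|\cdot\|_k$ for the norm of $H^k(\Omega)$, and $|\cdot|_k$ for the $H^k$ norm on $\T$ or on $\Gamma^0\cup\Gamma^1$. The letter $s$ denotes an integer $\ge3$. The Sobolev inequalities give
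\begin{equation}\label{prod}
\|fg\|_k\le C\|f\|_{s-1}\|g\|_k\ \ (0\le k\le s-1),\qquad
\|[\p^\alpha,f]g\|_0\le C\|f\|_s\|g\|_{k-1}\ \ (1\le|\alpha|\le k\le s).
\end{equation}

Following \cite{WX19,W19,WYZ}, regard $c^2=(\gamma-1)(K+\Phi-\frac12|\bu|^2)$, $\rho=(c^2/\gamma A)^{1/(\gamma-1)}$ and $T=\rho^{\gamma-1}/(\gamma-1)$ as functions of $(\bu,K,A,\Phi)$, and set
\[
a=\rho\,(I-c^{-2}\bu\otimes\bu).
\]
Away from vacuum, \eqref{EP} is equivalent to the following system with $\bo=\curl\bu$:
\begin{gather}
\bu\cdot\nabla K=\bu\cdot\nabla A=0,\qquad \bu\times\bo=\nabla K-T\nabla A,\label{hyp}\\
a:\nabla\bu+\rho c^{-2}\,\bu\cdot\nabla\Phi=0,\qquad \Delta\Phi=\rho-b.\label{mix}
\end{gather}
Indeed, the last equation of \eqref{hyp} is the momentum equation. When $K$ and $A$ are transported by $\bu$, the left side of the first equation of \eqref{mix} equals $\dv(\rho\bu)$.

For \eqref{hyp} we use the same entrance data as \cite[Theorem 3.1]{WYZ}:
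\begin{equation}\label{bc1}
K=\bar K+\eps K_{en},\qquad A=A_0+\eps A_{en},\qquad \omega_1=\eps\omega_{en}\qquad\text{on }\Gamma^0,
\end{equation}
where
\begin{equation}\label{data1}
|K_{en}|_s+|A_{en}|_s+|\omega_{en}|_{s-1}\le1,\qquad \int_\T\omega_{en}=0 .
\end{equation}
The last condition is necessary by Stokes' theorem. Fix a slightly larger shell $\Omega'=(r_0',r_1')\times\T\supset\overline\Omega$, to whose closure the background extends with $\bar U_1\ne0$. Put $\bar\bX=\bar\bu/\bar U_1$.

\begin{lemma}\label{transport}
Suppose that $\bX\cdot\be_r=1$ and that $\delta=\|\bX-\bar\bX\|_{H^s(\Omega')}$ is small.

\emph{(a)} For $0\le k\le s$, the problem $\bX\cdot\nabla f=F$, $f|_{\Gamma^0}=f_0$ has a unique solution, and
$\|f\|_{H^k(\Omega')}\le C(\|F\|_{H^k(\Omega')}+|f_0|_k)$. For $k\le s-1$ the same holds for the equation $\dv(f\bX)=F$. Uniqueness also holds in $\Omega$.

\emph{(b)} If $1\le k\le s$ and $f,\ \bX\cdot\nabla f\in H^k(\Omega)$, then $|f|_k\le C(\|f\|_k+\|\bX\cdot\nabla f\|_k)$.
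\end{lemma}

\begin{proof}
Since $\bX\in C^1$, integration by parts on $\T$ gives
\begin{equation}\label{slice}
\Big|\frac d{dr}\int_\T f^2\Big|\le C\int_\T\big(f^2+(\bX\cdot\nabla f)^2\big).
\end{equation}
By Friedrichs' lemma for mollifiers on $\T$, this is valid whenever $f$ and $\bX\cdot\nabla f$ are in $L^2$. It gives uniqueness. A derivative $\p^\alpha$ in $(\theta,x_3)$ of order at most $k$ commutes with $\bar\bX\cdot\nabla$. Thus, by \eqref{prod}, the $L^2$ norm of $[\p^\alpha,\bX\cdot\nabla]f$ is at most $C\delta\|f\|_{H^k}$. Applying \eqref{slice} to $\p^\alpha f$ proves (b).

For (a), take first $\bX,F,f_0$ smooth and solve along characteristics. Gronwall's inequality bounds the tangential derivatives of $f$ by the norm of the data plus $C\delta\|f\|_{H^k}$. The equation gives the same bound for the remaining derivatives, by induction on the number of radial ones. We absorb the small term and obtain the general case by approximation. In the second equation the extra term $f\dv\bX$ is harmless, because $\dv\bar\bX$ depends only on $r$ and \eqref{prod} applies to $f\dv(\bX-\bar\bX)$.
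\end{proof}

The next proposition prevents a loss of derivatives. Its point is the $H^s$ bound for $\bY$ and for the trace of $\bw$. Transport and div-curl estimates are combined in a similar spirit for time-dependent flows by Luk and Speck \cite{LS}.

\begin{proposition}\label{vortical}
Assume \eqref{data1}. There are $\delta_1,C>0$ with the following property. Let $0<\eps\le\delta_1$ and let $Z=(\bV,\phi)$ satisfy $\|Z\|_s\le\delta_1$. Put $\bu=\bar\bu+\bV$, $\Phi=\bar\Phi+\phi$ and $\bX=\bu/U_1$. Then \eqref{hyp}, \eqref{bc1} and $\dv\bo=0$ have a unique solution $(K,A,\bo)\in H^s\times H^s\times H^{s-1}$ in $\Omega$. One can assign to $Z$ a field $\bw$ with
\[
\curl\bw=\bo,\qquad \dv\bw=0,\qquad \int_{\Gamma^0}w_3=0,
\]
in such a way that $\Theta=(K-\bar K,A-A_0,\bw)$ and $\bY=\bX\cdot\nabla\bw$ satisfy
\begin{equation}\label{high}
\|\Theta\|_s+|\Theta|_s+\|\bY\|_s\le C\eps,
\end{equation}
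and, for any two such $Z^1,Z^2$,
\begin{equation}\label{low}
\|\Theta^1-\Theta^2\|_1+|\Theta^1-\Theta^2|_1+\|\bY^1-\bY^2\|_1\le C\eps\|Z^1-Z^2\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
Extend $Z$ to $\Omega'$ by a fixed linear operator that is bounded on every $H^k$.

\textbf{Step 1.} Lemma \ref{transport}(a) gives $K$ and $A$, with $K-\bar K$ and $A-A_0$ of size $O(\eps)$ in $H^s(\Omega')$. Set $\bh=(\nabla K-T\nabla A)/U_1$. Then $\bX\cdot\bh=0$ and
\begin{equation}\label{curlh}
\curl\bh=\nabla(1/U_1)\times\nabla K-\nabla(T/U_1)\times\nabla A .
\end{equation}
Hence both $\bh$ and $\curl\bh$ are $O(\eps)$ in $H^{s-1}(\Omega')$. The equations $\bX\times\bo=\bh$ and $\dv\bo=0$ are equivalent to
\begin{equation}\label{omega}
\bo=\omega_1\bX+\bh\times\be_r,\qquad \dv(\omega_1\bX)=-\be_r\cdot\curl\bh .
\end{equation}
So Lemma \ref{transport}(a) determines $\bo$, which is $O(\eps)$ in $H^{s-1}(\Omega')$. Taking the curl of $\bX\times\bo=\bh$ gives
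\begin{equation}\label{Xomega}
\bX\cdot\nabla\bo=\bo\cdot\nabla\bX-\bo\dv\bX-\curl\bh ,
\end{equation}
and this is also $O(\eps)$ in $H^{s-1}(\Omega')$.

\textbf{Step 2.} The flux of $\bo$ through each torus $\{r=\text{const}\}$ vanishes by \eqref{data1}. We use the following standard consequence of Hodge theory on a compact manifold with boundary \cite[Chapter 3]{Sch}. On divergence-free fields in $\Omega'$ with zero flux through these tori, the curl has a linear right inverse with divergence-free values, bounded from $H^k$ to $H^{k+1}$ for all $k\ge0$. Let $\bw$ be the image of $\bo$, corrected by a constant multiple of $\be_3$ so that $\int_{\Gamma^0}w_3=0$. Then $\bw=O(\eps)$ in $H^s(\Omega')$. In Cartesian components,
\begin{equation}\label{Y}
\dv\bY=\sum_{i,k}\p_iX_k\,\p_kw_i,\qquad \curl\bY=\bX\cdot\nabla\bo+\sum_k\nabla X_k\times\p_k\bw .
\end{equation}
Both are $O(\eps)$ in $H^{s-1}(\Omega')$. Interior regularity for $\Delta\bY=\nabla\dv\bY-\curl\curl\bY$ gives $\|\bY\|_s\le C\eps$. Lemma \ref{transport}(b) now bounds the traces of $\Theta$, which proves \eqref{high}.

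\textbf{Step 3.} Denote the difference of the quantities belonging to $Z^1$ and $Z^2$ by a dot. Call a quantity \emph{small} in a space over $\Omega'$ if its norm there is at most $C\eps\|\dot Z\|_1$. By \eqref{prod}, $\bX^1\cdot\nabla\dot K=-\dot\bX\cdot\nabla K^2$ is small in $H^1$. Hence $\dot K$ is small in $H^1$, and likewise $\dot A$.

The fields $\nabla K^i,\nabla A^i,\bo^i,\nabla\bw^i$ are $O(\eps)$ in $H^2\subset L^\infty$. By \eqref{curlh}, $\dot\bh$ and $\curl\dot\bh$ are therefore small in $L^2$, and so is
\[
\dv(\dot\omega_1\bX^1)=-\dv(\omega_1^2\dot\bX)-\be_r\cdot\curl\dot\bh .
\]
It follows that $\dot\bo$ is small in $L^2$, that $\dot\bw$ is small in $H^1$, and that $\dot\bY$ is small in $L^2$. Taking differences in \eqref{Xomega} and \eqref{Y} shows that $\dv\dot\bY$ and $\curl\dot\bY$ are small in $L^2$. Thus $\|\dot\bY\|_1\le C\eps\|\dot Z\|_1$. The same bound holds for $\bX^1\cdot\nabla\dot\bw=\dot\bY-\dot\bX\cdot\nabla\bw^2$. Lemma \ref{transport}(b) then bounds the traces in \eqref{low}.
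\end{proof}

\section{Structural stability under three-dimensional perturbations}\label{s3}

\subsection{Main theorems}

Let $\cB_0,\cB_1$ be smooth functions of $(\rho,U_1,U_2,P)$, and let $\bar\cB_j$ be the background value of $\cB_j$ on $\Gamma^j$. For constants $\ell\ge0$ and $\tau\in\mathbb R$ put
\[
\mathcal C\phi=\phi-\ell\big(\p_r\phi+\tau r^{-1}\p_\theta\phi\big).
\]
We take $b=b_0+\eps\tilde b$ and supplement \eqref{bc1} by
\begin{equation}\label{bc2}
\begin{cases}
\cB_0=\bar\cB_0+\eps g_0,\quad \mathcal C(\Phi-\bar\Phi)=\eps\Phi_{en}&\text{on }\Gamma^0,\\
\cB_1=\bar\cB_1+\eps g_1,\quad \Phi-\bar\Phi=\eps\Phi_{ex}&\text{on }\Gamma^1,\\
\int_{\Gamma^0}U_3=0,
\end{cases}
\end{equation}
where
\begin{equation}\label{data2}
|(g_0,g_1)|_s+|(\Phi_{en},\Phi_{ex})|_{s+1/2}+\|\tilde b\|_{s-1}\le1 .
\end{equation}
The choice $\ell=0$ is the Dirichlet condition of \cite{WYZ}. The integral condition removes a uniform drift along the axis.

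When $K$ and $A$ are fixed, a variation $(\bv,\phi)$ of $(\bu,\Phi)$ changes the density to first order by
\[
\sigma=\sigma(\bv,\phi)=\bar\rho\,\bar c^{-2}(\phi-\bar\bu\cdot\bv),
\]
and the pressure by $\bar c^2\sigma$. We assume that $v_1$ has a nonzero coefficient in the resulting variation of $\cB_j$. Since $\bar M_1^2\neq1$, that variation can be written uniquely as $n_jB_j(\bv,\phi)$, with $n_j\neq0$ and
\[
B_j(\bv,\phi)=\bar\rho v_1+\bar U_1\sigma-\lambda_jv_2-\nu_j\phi .
\]
This defines the constants $\lambda_j,\nu_j$. The main examples, evaluated at $r=r_j$, are
\begin{equation}\label{table}
\begin{array}{c|cccc}
\cB_j&\rho U_1-\lambda U_2&U_1&P&U_2/U_1\\ \hline
\rule{0pt}{13pt}\lambda_j&\lambda&-\bar\rho\bar M_1\bar M_2&-\bar\rho\bar M_2/\bar M_1&\bar\rho(1-\bar M_1^2-\bar M_2^2)\bar M_1/\bar M_2
\end{array}
\end{equation}

Let $\mathcal V$ be the space of fields
\[
\bv=\nabla\psi+\beta\be_\theta/r,\qquad \beta\in\mathbb R,\qquad \int_\Omega\psi=0 .
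\]
These are exactly the curl-free fields on $\Omega$ with $\int_{\Gamma^0}v_3=0$. Put $\cL(\bv,\phi)=\dv(\bar\rho\bv+\sigma\bar\bu)$. We call the boundary value problem \emph{nondegenerate} if zero is the only solution in $(\mathcal V\cap H^1)\times H^2$ of
\begin{equation}\label{hom}
\cL(\bv,\phi)=0,\quad \Delta\phi=\sigma\ \text{ in }\Omega,\qquad B_0=\mathcal C\phi=0\ \text{ on }\Gamma^0,\qquad B_1=\phi=0\ \text{ on }\Gamma^1 .
\end{equation}

\begin{theorem}\label{main}
Let $s\ge3$ and $\lambda_0\ne0$, and let the problem be nondegenerate. There are $\eps_0,\delta_0,C>0$ such that, for all data satisfying \eqref{data1}, \eqref{data2} and all $0<\eps\le\eps_0$, the problem \eqref{EP}, \eqref{bc1}, \eqref{bc2} has a solution with
\begin{equation}\label{est}
\|(\bu-\bar\bu,K-\bar K,A-A_0)\|_s+\|\Phi-\bar\Phi\|_{s+1}\le C\eps .
\end{equation}
It is unique among solutions with $K,A\in H^3$ and $\|\bu-\bar\bu\|_3+\|\Phi-\bar\Phi\|_4\le\delta_0$. Its sonic set is a graph $r=S(\theta,x_3)$ with $\|S-r_c\|_{C^1}\le C\eps$. The flow is supersonic for $r<S$ and subsonic for $r>S$.

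Conversely, if the problem is degenerate, with any value of $\lambda_0$, then there are smooth data for which solutions satisfying \eqref{est} do not exist along any sequence $\eps\to0$.
\end{theorem}

\begin{theorem}\label{cases}
Let $\lambda_0\neq0$. The problem is nondegenerate, and so the background flow is structurally stable, in each of the following cases.
\begin{enumerate}
\item[\rm(i)] The Euler system with $\lambda_0\lambda_1\le0$, for every $r_1\in(r_c,r_*)$.
\item[\rm(ii)] The Euler--Poisson system with $\lambda_0\lambda_1\le0$, for every $r_1\in(r_c,r_*)$, provided that
\[
4\lambda_0\tau>r_0^2\nu_0^2,\qquad \ell>0,\qquad \ell\nu_0^2\le c_* .
\]
Here $c_*>0$ depends only on the background flow, $\Omega$, $\lambda_0$ and $\lambda_1$.
\item[\rm(iii)] Either system, with $\ell=0$, $\cB_0\in\{U_1,P,U_2/U_1\}$ and $\cB_1\in\{\rho U_1,U_1,P,U_2/U_1\}\setminus\{\cB_0\}$, for all $r_1$ outside a set with no accumulation point in $(r_c,r_*)$.
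\end{enumerate}
Moreover, if $\ell=0$ and the problem is degenerate for one pair $(\cB_0,\cB_1)$ with $\lambda_0\lambda_1<0$, then it is degenerate for every pair.
\end{theorem}

\begin{remark}
By \eqref{table}, we have $\lambda_0\ne0$ and $\lambda_0\lambda_1\le0$ whenever $\cB_0\in\{U_1,P,U_2/U_1\}$ and $\cB_1\in\{\rho U_1,U_2/U_1\}$. The second inequality is strict for $\cB_1=U_2/U_1$. So when $\ell=0$ the exit angle is an optimal choice: it gives stability whenever any pair does. The exit pressure is allowed in (i) and (ii) if $\cB_0=\rho U_1-\lambda_0U_2$ with $\lambda_0U_{20}>0$. For this $\cB_0$ we have $\nu_0=0$, and (ii) requires only $\lambda_0\tau>0$ and $\ell>0$.
\end{remark}

\begin{remark}\label{walls}
Suppose the data are given for $|x_3|<1$. Extend $\omega_{en}$ oddly and the other data evenly across $x_3=\pm1$, and assume, as the compatibility condition, that the extensions satisfy \eqref{data1} and \eqref{data2} with $L=4$. By uniqueness, the solution is invariant under $(x_3,U_3)\mapsto(\pm2-x_3,-U_3)$. Hence $U_3=\p_{x_3}\Phi=0$ on $x_3=\pm1$, and we obtain a transonic flow in the walled cylinder of \cite{WYZ}.
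\end{remark}

\begin{remark}
The proofs of Theorems \ref{main} and \ref{cases} do not use the sign of $U_{10}$, and Lemma \ref{transport} works equally with data on $\Gamma^1$. Both theorems therefore hold for inward flows too, with \eqref{bc1} imposed on $\Gamma^1$.
\end{remark}

\subsection{The linear mixed type system}

Let $\Pi_N$ be the projection onto the modes $e^{i(n\theta+mx_3)}$, $n\in\mathbb Z$, $m\in\frac{2\pi}L\mathbb Z$, with $|n|+|m|\le N$, and let $\Pi_\infty=I$. For a symmetric matrix function $d$ we consider the problem
\begin{equation}\label{lin}
\begin{cases}
\cL(\bv,\phi)+\Pi_N(d:\nabla\bv)=F,\quad \Delta\phi-\sigma=G&\text{in }\Omega,\\
B_0(\bv,\phi)=p_0,\quad\mathcal C\phi=q_0&\text{on }\Gamma^0,\\
B_1(\bv,\phi)=p_1,\quad\phi=q_1&\text{on }\Gamma^1,
\end{cases}
\end{equation}
with $\bv\in\mathcal V$ and $(\psi,\phi)=\Pi_N(\psi,\phi)$. For $1\le k\le s$ set
\[
[(\bv,\phi)]_k=\|\bv\|_k+|\bv|_k+\|\phi\|_{k+1},\qquad
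\mathcal D_k=\|F\|_k+\|G\|_{k-1}+|(p_0,p_1)|_k+|(q_0,q_1)|_{k+1/2}.
\]

We first remove the mixed derivative from $\cL$ by the shift of angle used in \cite{WXY}. Put $e(r)=r\bar\rho(1-\bar M_1^2)>0$ and
\[
y_1=\int_{r_0}^r\frac{dr}{e},\qquad y_2=\theta+f(r),\qquad y_3=x_3,\qquad f(r)=\int_{r_0}^r\frac{\bar\rho\bar M_1\bar M_2}{e}\,dr .
\]
Then $D_i=\p/\p y_i$ are given by $D_1=e\p_r-\bar\rho\bar M_1\bar M_2\p_\theta$, $D_2=\p_\theta$, $D_3=\p_{x_3}$. From
\[
r\cL(\nabla\psi,0)=\p_r(D_1\psi)+\p_\theta\Big(\frac{\bar\rho(1-\bar M_2^2)}r\p_\theta\psi-\bar\rho\bar M_1\bar M_2\p_r\psi\Big)+r\bar\rho\,\p_{x_3}^2\psi
\]
we obtain
\begin{equation}\label{P}
er\cL(\nabla\psi,0)=\mathcal P\psi:=D_1^2\psi+h(\kappa D_2^2\psi+D_3^2\psi),\qquad r_jB_j(\nabla\psi,0)=D_1\psi-\lambda_jD_2\psi,
\end{equation}
where
\[
h=er\bar\rho>0,\qquad \kappa=-\frac1{r^2}\Big(\frac{\bar U_2^2}{\bar c^2-\bar U_1^2}-1\Big).
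\]
By Proposition \ref{background}, the expression in parentheses has a negative derivative and vanishes at $r_c$. Therefore
\begin{equation}\label{kappa}
\kappa<0\ \text{ on }[r_0,r_c),\qquad \kappa>0\ \text{ on }(r_c,r_*),\qquad D_1\kappa>0\ \text{ on }[r_0,r_c].
\end{equation}

The next lemma uses the classical multiplier method of Friedrichs and Morawetz, which was applied to planar spiral flows in \cite{WXY}. With a zeroth order term in the multiplier, \eqref{kappa} is all that we need to know about the background.

\begin{lemma}\label{basic}
Let $\lambda_0\ne0$ and $\lambda_1\in\mathbb R$. There are $\delta,C>0$ such that, if $d^{ij}=d^{ji}$, $\|d^{ij}\|_{C^1}\le\delta$ and $\psi=\Pi_N\psi\in H^2(\Omega)$, then
\[
\|\nabla\psi\|_0+|\nabla\psi|_0\le C\Big(\|\mathcal P\psi+\Pi_N(d^{ij}D_iD_j\psi)\|_0+\sum_{j=0}^1\|D_1\psi-\lambda_jD_2\psi\|_{L^2(\Gamma^j)}+\|\psi\|_0\Big).
\]
The constants are independent of $N\le\infty$ and of $L$, and locally uniform in $(r_1,\lambda_1)$.
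\end{lemma}

\begin{proof}
In this proof $\psi_i=D_i\psi$, and a prime denotes $D_1$. Let $\mathcal M\psi=2\alpha\psi_1+2\eta\psi_2-\mu\psi$, where $\alpha,\eta,\mu$ are smooth functions of $y_1$. Put $\vartheta=(\alpha h)'+\mu h$, so that choosing $\vartheta$ amounts to choosing $\mu$. Integration by parts gives
\begin{equation}\label{id}
\int\mathcal P\psi\,\mathcal M\psi\,dy=\int(Q+\mu'\psi\psi_1)\,dy+\Big[\int_\T(Q_b-\mu\psi\psi_1)\Big]_{r=r_0}^{r=r_1},
\end{equation}
where
\begin{align*}
Q&=\frac{\vartheta-2\sqrt h(\sqrt h\alpha)'}h\,\psi_1^2-2\eta'\psi_1\psi_2+(\vartheta\kappa+\alpha h\kappa')\psi_2^2+\vartheta\psi_3^2,\\
Q_b&=\alpha(\psi_1^2-h\kappa\psi_2^2-h\psi_3^2)+2\eta\psi_1\psi_2 .
\end{align*}
By \eqref{kappa} there is $r_b\in(r_c,r_1)$ such that $\kappa'>0$ on $[r_0,r_b]$. On $[r_0,r_b]$ take $\alpha=h^{-1/2}\exp(-y_1)$ and $\eta=\eta_0$, a constant. Extend both smoothly so that $\alpha=-1$ and $\eta=\lambda_1/2$ at $r_1$.

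When $\psi_1=\lambda_j\psi_2$ on $\Gamma^j$, the boundary forms are
\[
-Q_b|_{r_0}=\big(\alpha(h\kappa-\lambda_0^2)-2\eta_0\lambda_0\big)\psi_2^2+\alpha h\psi_3^2,\qquad Q_b|_{r_1}=h(\kappa\psi_2^2+\psi_3^2).
\]
The second is positive definite. Because $\lambda_0\ne0$, we can fix $\eta_0$ so that the first is too. For general $\psi$, each of the two forms is then at least $c_1|\nabla\psi|^2-C(\psi_1-\lambda_j\psi_2)^2$ with $c_1>0$.

Next take $\vartheta=\vartheta_0+\Lambda\zeta$, where $\zeta\ge0$ is smooth, $\zeta=0$ on $[r_0,r_c]$ and $\zeta=1$ on $[r_b,r_1]$. Choose $\vartheta_0>0$ so small that $\vartheta_0\kappa+\alpha h\kappa'>0$ on $[r_0,r_b]$. On this interval $\eta'=0$, $(\sqrt h\alpha)'<0$ and $\zeta\kappa\ge0$, so $Q$ is positive definite there for every $\Lambda\geq0$. On $[r_b,r_1]$, $Q$ is a fixed form plus $\Lambda(h^{-1}\psi_1^2+\kappa\psi_2^2+\psi_3^2)$, so it is positive definite for large $\Lambda$.

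Since $\Pi_N\mathcal M\psi=\mathcal M\psi$, the projection can be dropped when the perturbation is tested against $\mathcal M\psi$. The identity
\[
2d^{ij}\psi_{ij}\psi_k=D_i(2d^{ij}\psi_j\psi_k)-D_k(d^{ij}\psi_i\psi_j)+O(|\nabla d||\nabla\psi|^2),
\]
together with one integration by parts in the term containing $\mu$, gives
\[
\Big|\int d^{ij}\psi_{ij}\,\mathcal M\psi\,dy\Big|\le C\delta\big(\|\psi\|_1^2+|\nabla\psi|_0^2\big).
\]
The estimate now follows from \eqref{id}, the trace inequality $|\psi|_0^2\le C\|\psi\|_0\|\psi\|_1$ and Young's inequality. None of the constants involves $N$ or $L$, and the positivity of the forms persists under small changes of $(r_1,\lambda_1)$.
\end{proof}

\begin{proposition}\label{linear}
Let $\lambda_0\neq0$ and let $\|d\|_s$ be sufficiently small.

\emph{(a)} For $1\le k\le s$, every solution of \eqref{lin} with $\psi\in H^{k+2}$ and $\phi\in H^{k+1}$ satisfies
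\begin{equation}\label{fred}
[(\bv,\phi)]_k\le C\big(\mathcal D_k+\|\psi\|_0+|\beta|+\|\phi\|_0\big),
\end{equation}
with $C$ independent of $N\le\infty$ and locally uniform in $(r_1,\lambda_1,\nu_1)$.

\emph{(b)} If the problem is nondegenerate, such solutions satisfy $[(\bv,\phi)]_k\le C\mathcal D_k$. Moreover, for $N=\infty$ and $\mathcal D_s<\infty$, \eqref{lin} has a unique solution in $H^s\times H^{s+1}$, and $[(\bv,\phi)]_s\le C\mathcal D_s$.
\end{proposition}

\begin{proof}
(a) Let $\delta=\|d\|_s$. The estimates for the Laplacian with Dirichlet and oblique derivative conditions \cite{ADN} give
\begin{equation}\label{ell}
\|\phi\|_{k+1}\le C(\mathcal D_k+\|\psi\|_k+|\beta|+\|\phi\|_0).
\end{equation}
By \eqref{P}, $\psi$ solves
\[
\mathcal P\psi+\Pi_N(d^{ij}D_iD_j\psi)=\tilde F\ \text{ in }\Omega,\qquad D_1\psi-\lambda_jD_2\psi=\tilde p_j\ \text{ on }\Gamma^j,
\]
where $\|d^{ij}\|_s\le C\delta$ and
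\[
\|\tilde F\|_k+|\tilde p_j|_k\le C\mathcal R,\qquad \mathcal R:=\mathcal D_k+\|\phi\|_{k+1}+|\beta|+\|\psi\|_k+\delta\|\psi\|_{k+1}.
\]
Apply Lemma \ref{basic} to the derivatives of $\psi$ in $(y_2,y_3)$ of order at most $k$. These derivatives commute with $\mathcal P$, $\Pi_N$ and the boundary operators. By \eqref{prod}, their commutators with $d^{ij}$ contribute at most $C\delta\|\psi\|_{k+1}$. Thus $C\mathcal R$ bounds $|\nabla\psi|_k$, and it bounds in $L^2$ all derivatives of $\psi$ of order at most $k+1$ that contain $D_1$ at most once.

The equation also shows that $\|\mathcal P\psi\|_{k-1}\le C\mathcal R$. Induction on the number of $D_1$ derivatives gives $\|\psi\|_{k+1}\le C\mathcal R$. We obtain \eqref{fred} by inserting \eqref{ell}, interpolating $\|\psi\|_k$ between $\|\psi\|_0$ and $\|\psi\|_{k+1}$, and absorbing the small terms.

(b) Suppose the estimate fails. Then there is a sequence of solutions, with arbitrary values of $N$, for which $\|d\|_s\to0$, $\mathcal D_k\to0$ and $[(\bv,\phi)]_k=1$. A subsequence converges weakly to a solution of \eqref{hom}. The limit is nonzero by \eqref{fred} and Rellich's theorem, which contradicts nondegeneracy.

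For existence, let $N<\infty$ and replace the data by their projections. If $D$ modes are retained, \eqref{lin} is a system of $2D$ second order ordinary differential equations in $r$, whose leading matrix is invertible because $d$ is small. Its solutions are parametrized by $4D$ Cauchy data and $\beta$, and they satisfy $\psi\in H^{s+2}$, $\phi\in H^{s+1}$. There are $4D$ boundary conditions and the condition $\int\psi=0$. This square linear system is injective by the estimate just proved, so it is solvable. The bound $[(\bv,\phi)]_s\le C\mathcal D_s$ is uniform in $N$, and a weak limit solves the problem with $N=\infty$. Uniqueness follows from the estimate with $k=1$.
\end{proof}

\subsection{The proof of Theorem \ref{cases}}\label{modes}

In this subsection we omit the bars on background quantities, and a prime denotes $d/dr$. Problem \eqref{hom} splits into Fourier modes. For a mode $(\psi,\phi)(r)e^{i(n\theta+mx_3)}$ with $(n,m)\ne(0,0)$, put
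\[
\xi^2=\frac{n^2}{r^2}+m^2,\qquad \mathcal T\psi=U_1\psi'+\frac{inU_2}r\psi,\qquad \sigma=\frac\rho{c^2}(\phi-\mathcal T\psi),\qquad J=r(\rho\psi'+U_1\sigma).
\]
The equations become
\begin{equation}\label{ode}
J'=r\rho\xi^2\psi-inU_2\sigma,\qquad (r\phi')'=r\xi^2\phi+r\sigma .
\end{equation}
Since $M_1^2<1$, this is a regular first order system for $(\psi,J,\phi,\phi')$ with analytic coefficients. The boundary conditions are
\begin{equation}\label{odebc}
\begin{aligned}
&J=in\lambda_0\psi+r_0\nu_0\phi,&&\phi=\ell(\phi'+in\tau\phi/r_0)&&\text{at }r_0,\\
&J=in\lambda_1\psi,&&\phi=0&&\text{at }r_1 .
\end{aligned}
\end{equation}

\textbf{Step 1. The modes with $n=0$.} We show that these vanish if $\lambda_0\ne\lambda_1$ and $\ell\nu_0^2$ is small. This includes $\ell=0$ and the Euler case. We may take the solution real.

Let $m\ne0$. The cancellation of \cite{BDX,WYZ} takes the form $\sigma(\phi+U_1\psi')=\rho c^{-2}(\phi^2-U_1^2\psi'^2)$. It gives
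\begin{align*}
I&:=\int_{r_0}^{r_1}r\Big(\rho(1-M_1^2)\psi'^2+\rho m^2\psi^2+\phi'^2+\big(m^2+\frac\rho{c^2}\big)\phi^2\Big)dr=\big[J\psi+r\phi\phi'\big]_{r_0}^{r_1}\\
&=-r_0\ell\,(\nu_0\phi'\psi+\phi'^2)(r_0)\le\frac14r_0\ell\nu_0^2\psi(r_0)^2\le C\ell\nu_0^2I .
\end{align*}
Here $C$ is independent of $m$ because $|m|\ge2\pi/L$. So $I=0$ if $\ell\nu_0^2$ is small.

Let $m=0$. Now $\sigma$ contains the additional term $-\rho U_2\beta/(rc^2)$. The function $J$ is constant, and the boundary conditions give
\[
J=\lambda_1\beta=\lambda_0\beta+r_0\nu_0\ell\phi'(r_0).
\]
Hence $|J|+|\beta|\le C\ell|\nu_0\phi'(r_0)|$. Eliminating $\psi'$ yields $(c^2-U_1^2)\sigma=\rho\phi-(U_1J+\rho U_2\beta)/r$. Multiplying $(r\phi')'=r\sigma$ by $\phi$, we find
\[
r_0\ell\phi'(r_0)^2+\int_{r_0}^{r_1}r\Big(\phi'^2+\frac{\rho\phi^2}{c^2-U_1^2}\Big)dr\le C\ell|\nu_0\phi'(r_0)|\,\|\phi\|_{L^2}\le r_0\ell\phi'(r_0)^2+C\ell\nu_0^2\|\phi\|_{L^2}^2 .
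\]
If $\ell\nu_0^2$ is small, then $\phi=0$. It follows that $J=\beta=0$ and $\psi'=0$.

\textbf{Step 2. The modes with $n\neq0$.} From \eqref{ode},
\begin{align*}
(J\overline\psi)'&=r\rho(|\psi'|^2+\xi^2|\psi|^2)-rc^2\rho^{-1}|\sigma|^2+r\sigma\overline\phi,\\
(r\phi'\overline\phi)'&=r(|\phi'|^2+\xi^2|\phi|^2)+r\sigma\overline\phi .
\end{align*}
Therefore $\im(J\overline\psi-r\phi'\overline\phi)$ is independent of $r$. If $\ell>0$, this and \eqref{odebc} give
\[
\Big(\lambda_0|\psi|^2+\frac{r_0\nu_0}n\im(\phi\overline\psi)+\tau|\phi|^2\Big)(r_0)=\lambda_1|\psi(r_1)|^2 .
\]
In case (ii), the left side is a definite form with the sign of $\lambda_0$, while $\lambda_0\lambda_1\le0$. So $\psi(r_0)=\phi(r_0)=0$. By \eqref{odebc}, also $J(r_0)=\phi'(r_0)=0$, and the solution vanishes. With Step 1 this proves (ii).

If $\ell=0$, or in the Euler case, the same conservation law gives
\begin{equation}\label{flux}
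\lambda_0|\psi(r_0)|^2=\lambda_1|\psi(r_1)|^2 .
\end{equation}
When $\lambda_0\lambda_1\le0$ we get $\psi(r_0)=J(r_0)=0$, which proves (i). If $\ell=0$ and $\lambda_0\lambda_1<0$, then $\psi,J,\phi$ vanish at both ends. Such a solution satisfies \eqref{odebc} for every pair $(\cB_0,\cB_1)$. This proves the last assertion of the theorem.

\textbf{Step 3. Case (iii).} By \eqref{table}, $\lambda_1$ is an analytic function of $r_1\in[r_0,r_*)$. The last three entries of \eqref{table} are pairwise distinct because $M_1^2<1$, and they are nonzero at $r_0$. Thus $\lambda_1(r_0)\ne\lambda_0$. By Step 1, a mode with $n=0$ can be degenerate only at the zeros of $\lambda_1(r_1)-\lambda_0$, which are isolated.

Fix $(n,m)$ with $n\ne0$. This mode is degenerate exactly when the linear map
\[
(\psi,J,\phi,\phi')(r_0)\mapsto\Big((J-in\lambda_0\psi)(r_0),\ (J-in\lambda_1\psi)(r_1),\ \phi(r_0),\ \frac{\phi(r_1)-\phi(r_0)}{r_1-r_0}\Big)
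\]
is singular. Its determinant is analytic in $r_1\in(r_0,r_*)$. It has a nonzero limit as $r_1\to r_0$, since $\lambda_1(r_0)\ne\lambda_0$. So its zeros are isolated.

Finally, let $r_1$ range over a compact subset of $(r_c,r_*)$. For a degenerate mode, \eqref{fred} with $d=0$ and $\mathcal D_1=0$ gives
\[
(|n|+|m|)(\|\psi\|_0+\|\phi\|_0)\le C(\|\psi\|_0+\|\phi\|_0).
\]
Only finitely many modes can therefore occur, and the compact set contains only finitely many degenerate radii. \qed

\subsection{The proof of Theorem \ref{main}}

\textbf{Step 1. The iteration.} Put $Z=(\bV,\phi)=(\bu-\bar\bu,\Phi-\bar\Phi)$ and $d=a-\bar a$. For constant $K$ and $A$, the first expression in \eqref{mix} is $\dv(\rho\bu)$, so its linearization in $Z$ is $\cL$. By Taylor's formula, \eqref{mix} and the conditions on $\cB_j$ take the form
\begin{equation}\label{pert}
\cL(\bV,\phi)+d:\nabla\bV=R_2,\qquad \Delta\phi-\sigma(\bV,\phi)=R_3-\eps\tilde b,\qquad B_j(\bV,\phi)=R_j+\eps g_j/n_j .
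\end{equation}
Each of $R_0,\dots,R_3$ is a smooth function of $x$, of $(\bV,\phi,\nabla\phi)$ and of $(K-\bar K,A-A_0)$. At the background it vanishes together with its derivatives in $(\bV,\phi,\nabla\phi)$. Only $R_2$ involves $\nabla\phi$.

Given $Z$ with $[Z]_s$ small, take $K,A,\bw$ from Proposition \ref{vortical}, and evaluate $d$ and the $R_i$ at $(Z,K,A)$. We seek $\hat Z=(\bv+\bw,\hat\phi)$, with $\bv\in\mathcal V$, which solves \eqref{pert} with these frozen quantities. Thus $(\bv,\hat\phi)$ must solve \eqref{lin} with $N=\infty$, $q_0=\eps\Phi_{en}$, $q_1=\eps\Phi_{ex}$ and
\[
F=R_2-\cL(\bw,0)-d:\nabla\bw,\quad G=R_3-\eps\tilde b+\sigma(\bw,0),\quad p_j=R_j+\eps g_j/n_j-B_j(\bw,0).
\]
Although $\nabla\bw$ is only in $H^{s-1}$, the function $F$ is in $H^s$. Indeed, $\cL(\bw,0)=\dv(\bar a\bw)$ and $\dv\bw=0$, so
\begin{equation}\label{gain}
\cL(\bw,0)+d:\nabla\bw=a:\nabla\bw+(\dv\bar a)\cdot\bw=-\frac{\rho U_1}{c^2}\,\bu\cdot\bY+(\dv\bar a)\cdot\bw .
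\end{equation}
Since $H^s(\Omega)$ and $H^s(\T)$ are algebras, \eqref{high} gives $\|d\|_s\le C(\eps+[Z]_s)$ and $\mathcal D_s\le C(\eps+[Z]_s^2)$. Proposition \ref{linear} defines $\hat Z$, and
\[
[\hat Z]_s\le C_*(\eps+[Z]_s^2).
\]
For small $\eps$, the map $Z\mapsto\hat Z$ therefore preserves $\mathcal S=\{Z:[Z]_s\le2C_*\eps\}$.

\textbf{Step 2. Contraction.} With a view to uniqueness, we assume only that $\|\bV^i\|_3+\|\phi^i\|_4\le\delta$ for $i=1,2$, and that the corresponding linear problems have solutions $(\bv^i,\hat\phi^i)\in H^3\times H^4$ with $\|\bv^i\|_3\le2\delta$. Their difference solves \eqref{lin} with $d=d^1$, $q_0=q_1=0$ and data
\[
F^1-F^2-(d^1-d^2):\nabla\bv^2,\qquad G^1-G^2,\qquad p_j^1-p_j^2 .
\]
Multiplication by an $H^2$ function is bounded on $H^1$, both in $\Omega$ and on $\T$, and $|f|_2\le C\|f\|_3$. Hence \eqref{low}, \eqref{gain} and the form of the $R_i$ give $\mathcal D_1\le C(\delta+\eps)[Z^1-Z^2]_1$ for these data. By Proposition \ref{linear} with $k=1$, and \eqref{low} once more,
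\begin{equation}\label{contr}
[\hat Z^1-\hat Z^2]_1\le C(\delta+\eps)[Z^1-Z^2]_1\le\tfrac12[Z^1-Z^2]_1 ,
\end{equation}
provided that $\delta=\delta_0$ is small and $\eps\ll\delta_0$.

By weak compactness, $\mathcal S$ is complete for $[\,\cdot\,]_1$. So the map has a fixed point. There $\curl\bu=\curl\bw=\bo$, and therefore \eqref{hyp}, \eqref{mix}, \eqref{bc1} and \eqref{bc2} all hold. Estimate \eqref{est} follows from the definition of $\mathcal S$ and \eqref{high}.

\textbf{Step 3. Uniqueness and the sonic surface.} Consider any solution in the uniqueness class. By Proposition \ref{vortical} with $s=3$, its $K$, $A$ and $\curl\bu$ are the ones assigned to its $Z$. Hence $\bv=\bV-\bw\in\mathcal V$, $\|\bv\|_3\le2\delta_0$, and $(\bv,\phi)$ solves the linear problem of Step 1. So \eqref{contr} applies to two such solutions with $\hat Z^i=Z^i$, and they coincide.

The function $|\bu|^2-c^2$ is within $C\eps$ of $|\bar\bu|^2-\bar c^2$ in $C^1(\overline\Omega)$. The latter has a strictly negative radial derivative and vanishes at $r_c$. The assertions on the sonic set follow from the implicit function theorem.

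\textbf{Step 4. The converse.} We use a limiting argument, as in \cite[Theorem 1.6]{WY}. Let $K_{en},A_{en},\omega_{en},\tilde b$ vanish, and suppose there are solutions with $\|Z\|_s\le C\eps$ along a sequence $\eps\to0$. By the uniqueness in Proposition \ref{vortical}, they have $K=\bar K$, $A=A_0$ and $\curl\bu=0$. A subsequence of $Z/\eps$ converges weakly in $H^s$, and strongly in $C^1$, to some $(\bv,\phi)$. Then $(\rho-\bar\rho)/\eps\to\sigma(\bv,\phi)$ uniformly, and
\begin{equation}\label{limit}
\curl\bv=0,\qquad\cL(\bv,\phi)=0,\qquad\Delta\phi=\sigma,\qquad(\bv,\phi)\in H^s .
\end{equation}
If \eqref{bc2} holds, then also $\bv\in\mathcal V$, $n_jB_j=g_j$ on $\Gamma^j$, $\mathcal C\phi=\Phi_{en}$ on $\Gamma^0$ and $\phi=\Phi_{ex}$ on $\Gamma^1$.

In each Fourier mode, the solutions of \eqref{limit} with $\bv\in\mathcal V$ form a space of dimension four, and there are four boundary values. For $n=m=0$ the parameters are $J,\beta,\phi(r_0),\phi'(r_0)$. In the Euler case both numbers are two. If the problem is degenerate, the map from solutions to boundary values fails to be injective in some mode, so it is not onto. Real trigonometric data whose coefficient in this mode lies outside its range give a contradiction. \qed

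\section{Failure of stability for prescribed mass flux or tangential velocity}\label{s4}

We now take $b=b_0$, impose $K=\bar K$, $A=A_0$ and $\Phi=\bar\Phi$ on $\Gamma^0$, and add one of the following entrance conditions:
\begin{align}
&\rho U_1=\bar\rho\bar U_1+\eps g,\qquad \omega_1=0&&\text{on }\Gamma^0,\label{N}\\
&U_2=\bar U_2+\eps g,\qquad U_3=\eps\tilde g&&\text{on }\Gamma^0.\label{D}
\end{align}
Condition \eqref{N} is the case $\lambda_0=0$, used in \cite[Theorem 3.1]{WYZ}. Condition \eqref{D} is used in \cite[Theorem 4.1]{WYZ}, and at the entrance of inward flows in \cite{WY}.

We call the data \emph{$H^s$-admissible} if, along some sequence $\eps\to0$, there are $H^s$ solutions of \eqref{EP} which satisfy these entrance conditions and $\|\bu-\bar\bu\|_s+\|\Phi-\bar\Phi\|_s\le C\eps$. Nothing is imposed at the exit.

\begin{theorem}\label{fail}
Fix any background flow satisfying \eqref{ass}, for either system, any $r_1\in(r_c,r_*)$, and one of the conditions \eqref{N}, \eqref{D}.

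\emph{(a)} For every $L>0$ and every $s\ge3$ there are data in $H^s(\T)$ which are not $H^s$-admissible.

\emph{(b)} For every $L$ in a dense $G_\delta$ subset of $(0,\infty)$ there are data in $C^\infty(\T)$ which are not $H^3$-admissible.
\end{theorem}

Part (b) shows that, in general, smoother data do not restore stability. The obstruction comes from sound waves that creep along the entrance cylinder. These are whispering gallery modes, whose description by Airy functions is classical \cite{BB}. We use the notation of Subsection \ref{modes}.

\begin{lemma}\label{gallery}
There are $a_1,a_2>0$ with the following property. For every large integer $n$ there are a real number
\[
m_n=a_1n-a_2n^{1/3}+O(n^{-1/3})
\]
and a solution $(\psi_n,\phi_n)$ of \eqref{ode} with $m=m_n$, both independent of $L$, such that $\phi_n(r_0)=\phi_n(r_1)=J_n(r_1)=0$. In case \eqref{N} it satisfies $J_n(r_0)=0$, and in case \eqref{D} it satisfies $\psi_n(r_0)=0$. Moreover,
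\begin{gather}
\|\psi_n\|_{L^2}=1,\qquad \|\phi_n'\|_{L^2}+n\|\phi_n\|_{L^2}\le C,\qquad |J_n(r_0)|+n|\psi_n(r_0)|\ge n/C,\label{g1}\\
\varepsilon_n:=|\psi_n(r_1)|+|\phi_n'(r_1)|=O(n^{-k})\quad\text{for every }k.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Work in $L^2((r_0,r_1),r\rho\,dr)$, with norm $\|\cdot\|$. Consider the form
\[
\mathfrak q_n(\psi)=\int_{r_0}^{r_1}r\rho\Big(|\psi'|^2+\frac{n^2}{r^2}|\psi|^2-\frac{|\mathcal T\psi|^2}{c^2}\Big)dr
\]
on $H^1$ in case \eqref{N}, and on $\{\psi\in H^1:\psi(r_0)=0\}$ in case \eqref{D}. With $\psi=\exp(inf)\chi$ and $y=y_1$, we have
\[
\mathfrak q_n=\int(|\chi_y|^2+n^2h\kappa|\chi|^2)\,dy,\qquad \|\psi\|^2=\int h|\chi|^2dy .
\]
The associated operator $H_n=-h^{-1}\p_y^2+n^2\kappa$ is self-adjoint and has compact resolvent. By \eqref{kappa}, $h=h_0+O(y)$ and $\kappa=\kappa_0+\kappa_1y+O(y^2)$ with $\kappa_0<0<\kappa_1$.

Let $t=(h_0\kappa_1n^2)^{1/3}$. Let $z_0<0$ be a zero of $\Ai'$ in case \eqref{N}, and of $\Ai$ in case \eqref{D}. The function $\chi=\Ai(ty+z_0)$ satisfies the boundary condition at $y=0$, and
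\[
H_n\chi=\big(n^2\kappa_0+|z_0|t^2/h_0+O(n^2y^2+n^{4/3}y)\big)\chi .
\]
It decays exponentially on the scale $y\sim n^{-2/3}$. Cutting it off near $r_1$ and using the spectral theorem, we see that some eigenvalue of $H_n$, say the $j_n$-th, equals
\[
\mu_n=n^2\kappa_0+|z_0|t^2/h_0+O(n^{2/3}).
\]

We next include the Poisson equation. For real $m$, define $\phi=S_m\psi\in H_0^1(r_0,r_1)$ by
\[
\mathfrak b_m(\phi,\zeta):=\int r\Big(\phi'\overline{\zeta'}+\big(\xi^2+\frac\rho{c^2}\big)\phi\overline\zeta\Big)dr=\int\frac{r\rho}{c^2}\,\mathcal T\psi\,\overline\zeta\,dr\qquad\text{for all }\zeta\in H_0^1 .
\]
This is the second equation of \eqref{ode}. In the Euler case put $S_m=0$. After an integration by parts, the right side is at most $C\|\psi\|\,\mathfrak b_m(\zeta,\zeta)^{1/2}$. Hence
\[
0\le\mathfrak b_m(S_m\psi,S_m\psi)\le C\|\psi\|^2
\]
uniformly in $n$ and $m$. By the min-max principle, the $j_n$-th eigenvalue of the form
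\[
\mathfrak q_n(\psi)+m^2\|\psi\|^2+\mathfrak b_m(S_m\psi,S_m\psi)
\]
is continuous in $m$ and lies between $\mu_n+m^2$ and $\mu_n+m^2+C$. So it vanishes at some $m_n>0$ with $m_n^2=-\mu_n+O(1)$. This gives the expansion of $m_n$.

Let $\psi_n$ be a corresponding eigenfunction with $\|\psi_n\|_{L^2}=1$, and let $\phi_n=S_{m_n}\psi_n$. The eigenvalue equation reads
\[
\int\big(J_n\overline{\zeta'}+(r\rho\xi^2\psi_n-inU_2\sigma_n)\overline\zeta\big)dr=0
\]
for all $\zeta$ in the form domain. This is the first equation of \eqref{ode}, together with the stated conditions on $J_n$. The bound on $\phi_n$ in \eqref{g1} follows from the bound on $\mathfrak b_m$.

Now apply Lemma \ref{basic}, with $\lambda_0=1$, $\lambda_1=0$ and axial period $2\pi/m_n$, to the real and imaginary parts of $\psi_ne^{i(n\theta+m_nx_3)}$. The operator $\mathcal P$ applied to this function is $O(|\phi_n'|+n|\phi_n|)$. Hence $n\le C(1+|J_n(r_0)|+n|\psi_n(r_0)|)$, which completes \eqref{g1}.

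Finally, in $r_c<r\le r_1$ the functions $(\psi_n,\phi_n)e^{i(n\theta+m_nx_3)}$ solve one fixed elliptic system with diagonal principal part. They satisfy conormal and Dirichlet conditions at $r_1$, and they are bounded locally in $L^2$. By local elliptic estimates they are bounded in every $C^k$ near $r=r_1$. Since $\p_\theta$ acts as multiplication by $in$, \eqref{g2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
We use data of the form
\[
g=\sum_l\alpha_l\cos(N_l\theta)\cos(k_lx_3),\qquad \tilde g=-\sum_l\alpha_l\frac{r_0k_l}{N_l}\sin(N_l\theta)\sin(k_lx_3),
\]
where $N_1<N_2<\cdots$ are large integers, $k_l\in\frac{2\pi}L\mathbb Z$ and $|k_l-m_{N_l}|\le1$. Then $\omega_1=0$ on $\Gamma^0$ in case \eqref{D} as well. After a translation in $x_3$, these data have the reflection symmetry of Remark \ref{walls}.

Suppose the data are $H^s$-admissible. Step 4 above gives a solution of \eqref{limit}. Its mode $(n,m)=(N_l,k_l)$ solves \eqref{ode} with $\psi=rv_2/(in)$, and $\phi(r_0)=0$. We have $J(r_0)=r_0\alpha_l/4$ in case \eqref{N}, and $in\psi(r_0)=r_0\alpha_l/4$ in case \eqref{D}. Since $(\bv,\phi)\in H^s$,
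\[
n\|\psi\|_{L^2}+\|\phi\|_{L^2}\le Cn^{-s},\qquad |J(r_1)|+|\phi(r_1)|\le C .
\]
A direct calculation from \eqref{ode} gives Green's identity
\[
\big(J\overline{\psi_n}-\psi\overline{J_n}-r\phi'\overline{\phi_n}+r\phi\overline{\phi_n'}\big)'=(m^2-m_n^2)\,r\big(\rho\psi\overline{\psi_n}-\phi\overline{\phi_n}\big).
\]
Integrating it and using Lemma \ref{gallery}, we obtain
\begin{equation}\label{obstruction}
|\alpha_l|\le C\big(|k_l-m_{N_l}|\,N_l^{-s}+\varepsilon_{N_l}\big)\qquad\text{for all }l .
\end{equation}

(a) We claim that $\liminf_{n\to\infty}\operatorname{dist}(m_n,\frac{2\pi}L\mathbb Z)=0$. Given $\delta>0$, choose an integer $q\ge1$ such that $a_1q$ is congruent modulo $2\pi/L$ to a number $\vartheta$ with $|\vartheta|<\delta$. Then $m_{qp}$ is congruent to $p\vartheta-a_2(qp)^{1/3}+o(1)$ as $p\to\infty$. This sequence is unbounded, and its steps are eventually smaller than $2\delta$. So it comes within $2\delta$ of $\frac{2\pi}L\mathbb Z$ infinitely often, which proves the claim.

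We may thus arrange $|k_l-m_{N_l}|\le l^{-2}$. Take $\alpha_l=l^{-1}N_l^{-s}$, so that the data belong to $H^s(\T)$. Since $N_l\ge l$, \eqref{obstruction} and \eqref{g2} would give $l^{-1}\le Cl^{-2}$ for all $l$. Hence the data are not $H^s$-admissible.

(b) For each $l$, consider the set of $L$ for which $\operatorname{dist}(m_n,\frac{2\pi}L\mathbb Z)<n^{-l}$ for some $n\ge l$. It is open. It is dense because it contains $(2\pi/m_n)\mathbb N$ for all large $n$. The intersection of these sets is a dense $G_\delta$.

For $L$ in this intersection we can arrange $|k_l-m_{N_l}|<N_l^{-l}$. Take $\alpha_l=(N_l^{-l}+\varepsilon_{N_l})^{1/2}$. By \eqref{g2}, $\alpha_l$ decays faster than any power of $N_l$, so the data are smooth. With $s=3$, \eqref{obstruction} would give $0<\alpha_l\le C\alpha_l^2$, which is impossible since $\alpha_l\to0$.
\end{proof}

\end{document}
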